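\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\kk}{\mathfrak k}

\begin{document}
\title[Hamiltonian stationary self-similar solutions]
{Hamiltonian Stationary Self-Similar Solutions in $\mathbb C^3$
Are Conical, Spherical or Toric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x:M^3\to\mathbb C^3$ be a Hamiltonian stationary Lagrangian immersion with
\[
H=\kappa x^\perp,\qquad \kappa\neq0.
\]
We determine all such immersions, without assuming completeness, symmetry or a
curvature bound. Either $M$ is a special Lagrangian cone, or it lies over a
minimal Lagrangian surface of $\mathbb{CP}^2$ in a round sphere, or it is
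obtained by rotating a real quadric or an intersection of two real quadrics, as
in the examples of Mironov and Lee--Wang. The corresponding classification in
$\mathbb C^2$ is due to Castro and Lerma. Along the way we show that in every
dimension the cones over the level sets of the Lagrangian angle are special
Lagrangian. We use this to classify, in every dimension, the Hamiltonian
stationary self-similar solutions on which $|H|$ is constant.
\end{abstract}
\maketitle

\section{Introduction}

A Lagrangian self-similar solution is a Lagrangian immersion
$x:M^n\to\mathbb C^n$ whose mean curvature vector satisfies
\begin{equation}\label{eq:soliton}
H=\kappa x^\perp
\end{equation}
for a constant $\kappa\ne0$. Under the mean curvature flow it shrinks
homothetically if $\kappa<0$ and expands if $\kappa>0$, so these solutions
describe how singularities form and how they are resolved. Following Oh
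\cite{Oh}, a Lagrangian immersion is called Hamiltonian stationary if it is
critical for the volume under compactly supported Hamiltonian variations. This
is equivalent to $\dv(JH)=0$.

In $\mathbb C^2$ the surfaces with both properties are well understood. Lee and
Wang \cite{LW1} found Hamiltonian stationary shrinkers and expanders asymptotic
to the cones that occur in the Lagrangian minimization theory of
Schoen--Wolfson \cite{SW}, and joined them to obtain eternal Brakke flows. Castro
and Lerma \cite{CL} then classified all Hamiltonian stationary self-similar
surfaces. Besides planes, the cylinder and the Clifford torus, only the
Lee--Wang surfaces occur, once real weights are allowed.

The subject of this paper is the classification problem beyond surfaces. The
standard examples can be described as follows. Let $\kk\subset\mathbb R^n$ be a
linear subspace, whose elements we regard as diagonal matrices, and put
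\begin{equation}\label{eq:toric}
\begin{aligned}
Q_\kk&=\Bigl\{y\in\mathbb R^n:\ \sum_{j=1}^n\lambda_j\bigl(y_j^2+\kappa^{-1}\bigr)=0
\ \text{ for all }\lambda\in\kk\Bigr\},\\
L_\kk&=\bigl\{(e^{i\lambda_1}y_1,\ldots,e^{i\lambda_n}y_n):\
y\in Q_\kk,\ \lambda\in\kk\bigr\}.
\end{aligned}
\end{equation}
We call $L_\kk$ a \emph{toric solution}. Its regular part is parametrized by the
pairs $(y,\lambda)$ with $\dim(\kk y)=\dim\kk$.

Mironov \cite{Mironov} introduced the construction of Hamiltonian stationary
Lagrangians from intersections of real quadrics. For $\dim\kk=1$ the sets
$L_\kk$ are the self-similar solutions of Lee--Wang \cite{LW2}, which belong to
the larger family of Joyce--Lee--Tsui \cite{JLT}. The behavior of Mironov's
examples under the flow was studied by Yamamoto \cite{Yamamoto}. As far as we
know, no classification without additional hypotheses has been obtained for any
$n\geq3$.

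We solve the problem for $n=3$. All manifolds are assumed connected.

\begin{theorem}\label{mainthm}
Let $x:M^3\to\mathbb C^3$ be a Hamiltonian stationary Lagrangian immersion
satisfying \eqref{eq:soliton}. Then one of the following holds.
\begin{enumerate}
\item[(i)] $H=0$, and $x$ is locally a special Lagrangian cone.
\item[(ii)] $\kappa<0$, and $x$ is locally the preimage of a minimal Lagrangian
surface under the Hopf map $S^5(\sqrt{-3/\kappa})\to\mathbb{CP}^2$.
\item[(iii)] After a unitary transformation, $x(M)\subset L_\kk$ for a subspace
$\kk\subset\mathbb R^3$ of dimension $1$ or $2$.
\end{enumerate}
Conversely, the immersions in {\rm(i)} and {\rm(ii)} and the regular parts of
the $L_\kk$ are Hamiltonian stationary and satisfy \eqref{eq:soliton}.
\end{theorem}

\begin{remark}
In particular, every non-minimal Hamiltonian stationary self-expander in
$\mathbb C^3$ is given by the explicit formula \eqref{eq:toric}. So is every
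non-minimal Hamiltonian stationary self-shrinker on which $|x|$ is not constant.
\end{remark}

For $n\geq4$ there are further examples, see Remark~\ref{rem:higher}, and we do
not obtain a full classification. We do obtain one when $|H|$ is constant.

\begin{theorem}\label{thm:constant}
Let $x:M^n\to\mathbb C^n$ be a Hamiltonian stationary Lagrangian immersion
satisfying \eqref{eq:soliton}, with $|H|$ a nonzero constant. Then $\kappa<0$
and $|H|^2=-\kappa k$ for an integer $1\le k\le n$. After a unitary
transformation, $x$ is locally a product
\[
M_1^k\times M_0^{n-k}\longrightarrow\mathbb C^k\times\mathbb C^{n-k},
\]
where $M_1$ is Lagrangian in $\mathbb C^k$ and minimal in
$S^{2k-1}(\sqrt{-k/\kappa})$, and $M_0$ is a special Lagrangian cone. If $M$ is
complete, then its universal cover is such a product with $M_0$ a Lagrangian
plane.
\end{theorem}

Complete Lagrangian shrinkers in $\mathbb C^2$ with constant $|H|$ were
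classified, with no stationarity assumption, by Li--Wang--Wei \cite{LWW} when the
second fundamental form is bounded and by Li--Wei--Xing \cite{LWX} in general.
For K\"ahler--Ricci solitons with constant scalar curvature, a splitting theorem
was proved by Li--Ou--Wu--Zhou \cite{LOWZ} and Hor\'acio \cite{Horacio}. Those
papers show that the soliton field preserves the closed Ricci form and deduce
that the Ricci endomorphism is a multiple of a projection. The proof of
Theorem~\ref{thm:constant} has two corresponding steps, with the mean curvature
form in place of the Ricci form. The relation between a Lagrangian and a path of
Lagrangians that we use throughout is of the kind studied by Solomon--Yuval
\cite{SY} for geodesics of positive Lagrangians.

In Section~2 we associate with a Hamiltonian stationary self-similar solution a
path of special Lagrangian cones. In Section~3 we show that in $\mathbb C^3$
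such a path has a two-dimensional symmetry group unless it is of one of two
elementary types, and we deduce Theorem~\ref{mainthm}. Section~4 contains the
proof of Theorem~\ref{thm:constant}.

{\bf Disclosure on AI assistance.} This paper was written by an AI system. No
step relies on a computer calculation.

\section{Hamiltonian stationary self-similar solutions}

Let $D$ be the flat connection of $\mathbb C^n$, let $J$ be multiplication by
$i$, and let $\Omega=dz_1\wedge\cdots\wedge dz_n$. On a Lagrangian submanifold we
write
\[
D_XY=\nabla_XY+JC_XY,\qquad C(X,Y,Z)=\langle C_XY,Z\rangle.
\]
The cubic form $C$ is totally symmetric, and so is $\nabla C$ by the Codazzi
equation. The Lagrangian angle $\theta$ is defined locally by
$\Omega=e^{i\theta}d\mathrm{vol}$, and $H=J\nabla\theta$ \cite{HL}. A solution
of \eqref{eq:soliton} is minimal for a real analytic conformally flat metric.
Hence it is real analytic \cite{Morrey}.

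Suppose that $x:M^n\to\mathbb C^n$ is Lagrangian and satisfies
\eqref{eq:soliton}. Put
\[
V=x^\top,\qquad W=\nabla\theta=-JH,
\]
so that
\begin{equation}\label{eq:position}
x=V+\kappa^{-1}JW.
\end{equation}
The normal part of the derivative of \eqref{eq:position} is
$\nabla W=-\kappa C_V$. Taking the trace,
\[
\dv W=-\kappa\langle V,W\rangle.
\]
Therefore $x$ is Hamiltonian stationary if and only if
\begin{equation}\label{eq:orthogonal}
\langle V,W\rangle=0.
\end{equation}
In other words, the closed form $d\theta$ annihilates $V$, and the flow of $V$
preserves the level sets of $\theta$.

\begin{theorem}\label{thm:cones}
Let $x:M^n\to\mathbb C^n$ be a Hamiltonian stationary Lagrangian solution of
\eqref{eq:soliton}. Near a point where $H\neq0$, use the flow of $W/|W|^2$ to
identify $M$ with $N\times I$, where $N$ is a connected piece of a level set of
$\theta$ and $I$ is an interval containing $0$. On
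$\Gamma=(0,\infty)\times N$ define
\[
\Phi_s(\rho,y)=\rho\,x(y,s),\qquad h(\rho,y)=-\frac{\rho^2}{2\kappa}.
\]
Then each $\Phi_s$ is a special Lagrangian cone, with Lagrangian angle
$s+\mathrm{const}$, and
\begin{equation}\label{eq:motion}
\partial_s\Phi_s=J\xi,
\end{equation}
where $\xi$ is the gradient of $h$ in the metric induced by $\Phi_s$. Moreover,
\begin{equation}\label{eq:xi}
\xi=-\rho\,\frac{H}{|H|^2},
\end{equation}
and $|\Phi_s|$ is independent of $s$.
\end{theorem}

\begin{proof}
By construction $\theta=s+\mathrm{const}$ and $TM=TN\oplus\mathbb RW$
orthogonally. By \eqref{eq:orthogonal}, $V$ belongs to $TN$. Hence
\eqref{eq:position} shows that the image of $d\Phi_s$ is
\[
TN+\mathbb Rx=TN\oplus\mathbb RJW.
\]
This is a Lagrangian plane. It is obtained from $TM$ by multiplying one vector
of an orthonormal basis by $i$, so its angle is $\theta+\pi/2$.

The vector $\xi$ defined by \eqref{eq:xi} is tangent to the cone and orthogonal
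to $TN$, and
\[
\langle\xi,\partial_\rho\Phi_s\rangle=-\rho/\kappa.
\]
Thus $\xi=\nabla h$. Finally $\partial_s\Phi_s=\rho W/|W|^2=J\xi$. This vector
is normal to the cone, and in particular orthogonal to $\Phi_s$.
\end{proof}

From now on $\nabla$ and $C$ refer to the cones $\Phi_s$ unless stated otherwise.
We introduce the symmetric endomorphisms
\[
A=\nabla\xi=\nabla^2h,\qquad B=C_\xi,
\]
so that $D_X\xi=AX+JBX$. For an $s$-dependent tangent field $Y$, we denote by
$D_sY$ the derivative of the $\mathbb C^n$-valued function $d\Phi_s(Y)$, and by
$\nabla_sY$ its tangential part.

\begin{proposition}\label{prop:variation}
In the situation of Theorem~\ref{thm:cones},
\begin{gather}
D_sY=\nabla_sY+JAY,\qquad [\partial_s,Y]=\nabla_sY+BY,\label{eq:Ds}\\
\nabla_s\xi=B\xi,\qquad (\nabla_sC)_X=\nabla_XA+C_{BX},\label{eq:evolution}\\
\tr A=1,\qquad \tr B=0,\qquad \tr(AB)=0.\label{eq:traces}
\end{gather}
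Furthermore, $\Phi_s^*\Omega=e^{is}\Phi_0^*\Omega$.
\end{proposition}

\begin{proof}
If $[\partial_s,Y]=0$, then \eqref{eq:motion} gives
\[
D_sY=D_Y(J\xi)=JAY-BY.
\]
The Leibniz rule now gives \eqref{eq:Ds} for all $Y$.

Let $X$ be independent of $s$. Since $h$ is independent of $s$, so is
$\langle\xi,X\rangle$, and $\nabla_sX=-BX$ implies $\nabla_s\xi=B\xi$. The
normal part of $D_sD_XY=D_XD_sY$ reads
\[
A\nabla_XY+\nabla_s(C_XY)=C_X\nabla_sY+\nabla_X(AY),
\]
which is the second identity in \eqref{eq:evolution}.

The cones are minimal, so $C$ is trace-free and $\tr B=0$. By \eqref{eq:Ds},
\[
\partial_s\Phi_s^*\Omega=\tr(iA-B)\,\Phi_s^*\Omega.
\]
As the angle is $s+\mathrm{const}$, we get $\tr A=1$ and
$\Phi_s^*\Omega=e^{is}\Phi_0^*\Omega$. In particular the volume form does not
depend on $s$. We may therefore differentiate $\dv\xi=1$, using
$[\partial_s,\xi]=2B\xi$, to obtain
\[
0=\dv(C_\xi\xi)=(\dv C)(\xi,\xi)+2\tr(BA).
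\]
The Codazzi equation and $\tr C=0$ give $\dv C=0$. Hence $\tr(AB)=0$.
\end{proof}

\section{A symmetry criterion in dimension three}

Throughout this section $n=3$, and we keep the notation of
Theorem~\ref{thm:cones}. The function $r=|\Phi_s|$ does not depend on $s$, and
\[
h=r^2u,\qquad u=-\frac1{2\kappa|x|^2}.
\]
Here $u$ is a function on $N$, also independent of $s$. We identify $N$ with the
link $\{r=1\}$, which for each $s$ is a minimal Legendrian surface in $S^5$. Its
Levi-Civita connection and Laplacian are denoted by $\nabla^N$ and $\Delta^N$.

\begin{theorem}\label{thm:symmetry}
Let $o\in N\times I$ be a point at which $du\neq0$ and $C\neq0$. Then there is a
two-dimensional abelian subalgebra of $\mathfrak u(3)$ whose vector fields are
tangent to $M$ near $o$ and span the tangent planes of the level sets of $|x|$.
\end{theorem}

\begin{proof}
We work in a neighborhood of $o$ on which $du\ne0$ and $C\neq0$. Set
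\[
p=|\nabla^Nu|,\qquad e_0=\partial_r,\qquad e_1=p^{-1}\nabla^Nu,\qquad
e_3=p^{-1}\partial_s,
\]
and let $e_2$ complete $e_1$ to an orthonormal frame of the link. Then
$e_1,e_2,e_3$ is a frame on $N\times I$. For a function $f$ we write
$f_j=e_j(f)$. In particular $u_1=p$ and $u_2=u_3=0$.

On a cone $C_{e_0}=0$. Since $C$ is trace-free, it is determined by
\[
a=C_{111}=-C_{122},\qquad b=C_{112}=-C_{222}.
\]
Put
\[
q=a+ib=e^{\ell+i\psi},\qquad m=|q|^2.
\]
The Gauss curvature of the link is $K=1-2m$. The main point is to prove that
$a=0$.

\smallskip
\emph{Step 1. Equations on the link.}
At $r=1$ we have
\[
\xi=2ue_0+pe_1,\qquad Ae_0=\xi.
\]
On the tangent plane of the link, the bilinear forms $A$ and $B$ are
\[
2uI+(\nabla^N)^2u\qquad\text{and}\qquad
p\begin{pmatrix}a&b\\ b&-a\end{pmatrix}.
\]
The identity $\tr A=1$ becomes $\Delta^Nu=1-6u$. The identity $\tr(AB)=0$ says
that the trace-free part $S$ of $(\nabla^N)^2u$ is orthogonal to $B$. So there is
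a real function $\tau$ with
\begin{equation}\label{eq:hessian}
(\nabla^N)^2u=p\begin{pmatrix}w-\tau b&\tau a\\ \tau a&w+\tau b\end{pmatrix},
\qquad w=\frac{1-6u}{2p}.
\end{equation}
Define $\gamma_j$ by $\nabla^N_{e_j}e_1=\gamma_je_2$ for $j=1,2$. From
\eqref{eq:hessian},
\begin{equation}\label{eq:gamma}
\gamma_1=\tau a,\qquad\gamma_2=w+\tau b,\qquad
p_1=p(w-\tau b),\qquad p_2=p\tau a,
\end{equation}
and consequently
\begin{equation}\label{eq:w}
w_1=-3-w(w-\tau b),\qquad w_2=-\tau aw.
\end{equation}
The first of these equations shows that the zero set of $w$ is nowhere dense.

Let $\sigma=S_{11}+iS_{12}=i\tau pq$. The corresponding components of
$\nabla^N_{e_j}C$ and $\nabla^N_{e_j}S$ are
\[
q_{;j}=q_j+3i\gamma_jq,\qquad \sigma_{;j}=\sigma_j+2i\gamma_j\sigma.
\]
The Codazzi equation is $q_{;1}=iq_{;2}$. Taking its real part, before and after
dividing by $q$, we find
\begin{equation}\label{eq:codazzi}
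a_1+b_2=-3aw,\qquad \ell_1=-\psi_2-3(w+\tau b).
\end{equation}

The Ricci identity on the link gives
\[
\dv S=\tfrac12\,d\Delta^Nu+K\,du=-2(1+m)\,du,
\]
that is, $\sigma_{;1}-i\sigma_{;2}=-2(1+m)p$. On the other hand,
\[
\sigma_{;j}=ip\Bigl(\tau_jq+\tau q_{;j}+\tau q\bigl(p_j/p-i\gamma_j\bigr)\Bigr),
\]
and by \eqref{eq:gamma}
\[
(p_1/p-i\gamma_1)-i(p_2/p-i\gamma_2)=-2i\tau\bar q.
\]
Using the Codazzi equation, we arrive at
\[
iq(\tau_1-i\tau_2)+2\tau^2m=-2(1+m).
\]
With the abbreviations
\[
T=1+\tau^2,\qquad \delta=T+\frac1m>0,
\]
this is
\begin{equation}\label{eq:tau}
\tau_1=2b\delta,\qquad\tau_2=-2a\delta.
\end{equation}

Apply $[e_1,e_2]=-\gamma_1e_1-\gamma_2e_2$ to $\tau$. The result is
\[
(a\delta)_1+(b\delta)_2=-aw\delta,
\]
so $a\delta_1+b\delta_2=2aw\delta$ by \eqref{eq:codazzi}. Since
$\delta_j=2\tau\tau_j-2\ell_j/m$ and $a\tau_1+b\tau_2=0$, we obtain
\begin{equation}\label{eq:curl}
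a\ell_1+b\ell_2=-aw(1+mT).
\end{equation}

\smallskip
\emph{Step 2. Equations in the direction $e_3$.}
We have $\nabla_se_0=-Be_0=0$. Hence $\nabla_s\xi=B\xi$ gives
\begin{equation}\label{eq:p3}
p_3=pa,\qquad \nabla_se_1=pb\,e_2,\qquad w_3=-aw.
\end{equation}
By \eqref{eq:Ds} and \eqref{eq:gamma},
\begin{equation}\label{eq:brackets}
\begin{aligned}
{[e_3,e_1]}&=ae_1+2be_2+(w-\tau b)e_3,\\
[e_3,e_2]&=-ae_2+\tau ae_3.
\end{aligned}
\end{equation}
Applied to $\log p$, these brackets give $(\tau b)_3=-a_1-3aw$ and
$(\tau a)_3=a_2$. In view of \eqref{eq:codazzi}, this means
\begin{equation}\label{eq:first-wave}
(\tau q)_3=q_2.
\end{equation}

Next we take $X=e_2$ in \eqref{eq:evolution}. On the cone,
$\nabla_{e_2}e_1=\nabla^N_{e_2}e_1$ and
$\nabla_{e_2}e_2=\nabla^N_{e_2}e_2-e_0$. Since $u_2=0$ and $A_{01}=p$,
\[
(\nabla_{e_2}A)_{11}=\operatorname{Re}\sigma_{;2},\qquad
(\nabla_{e_2}A)_{12}=\operatorname{Im}\sigma_{;2}+p.
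\]
Also $C(Be_2,e_1,e_1)=0$ and $C(Be_2,e_1,e_2)=pm$. As $\nabla_sC$ is symmetric
and trace-free, it follows that
\[
(\nabla_sC)_{111}+i(\nabla_sC)_{112}=i\sigma_{;2}-p(1+m).
\]
By \eqref{eq:p3} the left side equals $p(q_3+3ibq)$. Therefore
\begin{equation}\label{eq:second-wave}
q_3+3ibq=-(\tau q)_2-\tau q(\tau a+2i\gamma_2)-(1+m).
\end{equation}

Divide \eqref{eq:first-wave} and \eqref{eq:second-wave} by $q$, use
\eqref{eq:tau}, and separate real and imaginary parts:
\begin{align*}
\ell_2&=\tau_3+\tau\ell_3,&\psi_2&=\tau\psi_3,\\
\ell_3+\tau\ell_2&=a\delta,&\psi_3+\tau\psi_2&=\frac bm-2Tb-2\tau w.
\end{align*}
Thus
\begin{equation}\label{eq:psi3}
\tau_3=T\ell_2-\tau a\delta,\qquad T\psi_3=\frac bm-2Tb-2\tau w.
\end{equation}
Inserting $\psi_2=\tau\psi_3$ in \eqref{eq:codazzi} yields
\[
T\ell_1=-\tau b\delta-(T+2)w.
\]
Together with \eqref{eq:curl} and the first equation in \eqref{eq:psi3}, this
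gives
\begin{equation}\label{eq:tau3}
b\tau_3=aw(2-mT^2).
\end{equation}

\smallskip
\emph{Step 3. Three first integrals.}
Consider the vector field
\[
Z=e_2-\tau e_3.
\]
By \eqref{eq:w}, \eqref{eq:p3} and \eqref{eq:first-wave},
\[
Zw=0,\qquad Zq=\tau_3q.
\]
In particular $Z\psi=0$ and $Zb=\tau_3b$. By \eqref{eq:brackets},
\[
[e_3,Z]=-aZ-\tau_3e_3.
\]
Applying this to $\psi$ gives $Z\psi_3=\tau_3\psi_3$. Hence, wherever $b\neq0$,
the three functions
\[
w,\qquad \beta=\frac{b^2}m=\sin^2\psi,\qquad c=2+\frac{\psi_3}b
\]
are constant along the integral curves of $Z$.

Put $t=\tau b$. From \eqref{eq:tau} and \eqref{eq:tau3},
\begin{equation}\label{eq:Zbt}
Zb=aw(2-mT^2),\qquad Zt=-2ab\delta.
\end{equation}
The second equation in \eqref{eq:psi3}, multiplied by $b$, becomes
\begin{equation}\label{eq:circle}
c(b^2+t^2)=\beta-2wt.
\end{equation}

\smallskip
\emph{Step 4. The function $a$ vanishes.}
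Suppose first that $ab\neq0$ somewhere. Then $abw\neq0$ on a nonempty open set.
On this set let
\[
\mu=mT=\frac{b^2+t^2}\beta,\qquad\text{so that}\qquad m=\mu-\frac{t^2}\beta.
\]
Apply $Z$ to \eqref{eq:circle}, substitute \eqref{eq:Zbt}, and multiply by
$-m/(2ab)$. We get
\begin{equation}\label{eq:tangency}
cw(\mu^2-2m)+2(ct+w)(\mu+1)=0.
\end{equation}

Fix an integral curve of $Z$ in this set. Along it $w,\beta,c$ are constant,
while $t$ is strictly monotone by \eqref{eq:Zbt}. Equation \eqref{eq:circle}
reads
\[
t=\frac{\beta(1-c\mu)}{2w}.
\]
So $c\neq0$ and $\mu$ ranges over an interval. In terms of the constant
$\nu=c\beta/(2w^2)$, equation \eqref{eq:tangency} divided by $w$ is
\[
c(\mu^2-2\mu)+\nu(1-c\mu)^2+2(1+\nu-c\nu\mu)(\mu+1)=0.
\]
This polynomial in $\mu$ must vanish identically. Its constant and quadratic
coefficients give
\[
3\nu+2=0,\qquad 1+\nu(c-2)=0.
\]
Hence $\nu=-2/3$ and $c=7/2$. This is impossible, because $\nu$ and $c$ have the
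same sign. We conclude that $ab=0$ everywhere.

If $a\neq0$ on an open set, then $b=0$ and $\psi$ is locally constant there, so
$\tau w=0$ by \eqref{eq:psi3}. But the zero set of $w$ is nowhere dense, and so
is that of $\tau$, since $\tau_2=-2a\delta\ne0$. This contradiction proves that
$a=0$.

\smallskip
\emph{Step 5. The symmetries.}
Now $a=0$ and $b\neq0$. Equations \eqref{eq:tau} and \eqref{eq:tau3} give
$\tau_2=\tau_3=0$. Then $\ell_2=0$ by \eqref{eq:psi3}, and
$\ell_3=a\delta-\tau\ell_2=0$. Together with \eqref{eq:gamma}, \eqref{eq:w} and
\eqref{eq:p3}, this shows that $p,w,\tau,b$ are locally functions of $u$.
Moreover $[e_2,e_3]=0$.

Regard $F=(e_0,e_1,e_2)$ as a map from $N\times I$ to $U(3)$, and write
$e_j(F)=F\Theta_j$ for $j=1,2,3$. The entries of $\Theta_1,\Theta_2$ are
determined by $\gamma_1,\gamma_2$ and $C$. By \eqref{eq:Ds} and \eqref{eq:p3},
those of $\Theta_3$ are determined by $b$ and $A/p$. Hence each $\Theta_j$ is a
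function of $u$.

On the level surface $\Sigma$ of $u$ through $o$, choose coordinates $t_2,t_3$
centered at $o$ with $e_j=\partial/\partial t_j$. The matrices $\Theta_2$ and
$\Theta_3$ are constant on $\Sigma$, and they commute because $[e_2,e_3]=0$.
So
\[
F|_\Sigma=\exp(t_2K_2+t_3K_3)F(o),\qquad K_j=F(o)\Theta_j(o)F(o)^{-1}.
\]
Let $t_1$ be the parameter along the integral curves of $e_1$ starting on
$\Sigma$. Since $u_1=p$ is a function of $u$, both $u$ and $\Theta_1$ depend
only on $t_1$. Thus $F=F|_\Sigma\,U(t_1)$ for a single curve $U$ in $U(3)$.
Finally $x=|x|e_0$, and $|x|$ is a function of $u$. We obtain
\[
x(t_1,t_2,t_3)=\exp(t_2K_2+t_3K_3)\,x(t_1,0,0).
\]
The matrices $K_2,K_3$ are linearly independent because $x$ is an immersion, and
they span the required subalgebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
If $H=0$ identically, then $x^\perp=0$ and we are in case (i). Otherwise we apply
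Theorem~\ref{thm:cones}. Either $du$ and $C$ are both nonzero at some point of
$N\times I$, or one of them vanishes on a nonempty open set.

Suppose that $du=0$ on an open set. Then $\Delta^Nu=1-6u$ gives $u=1/6$, that is,
$|x|^2=-3/\kappa$. By analyticity this holds on all of $M$. So $x$ is normal and
$H=\kappa x$, which means that $M$ is minimal in the sphere. The Hopf field $Jx$
is tangent to $M$, and the Hopf fibers are geodesics. Hence $M$ projects locally
to a minimal Lagrangian surface in $\mathbb{CP}^2$. This is case (ii).

In the two remaining cases we claim that there are unitary coordinates
$x=(z_1,z_2,z_3)$ and a subspace $\kk\subset\mathbb R^3$ of dimension $1$ or $2$
such that, on a nonempty open subset of $M$,
\begin{gather}
\sum_j\lambda_j\bigl(|z_j|^2+\kappa^{-1}\bigr)=0
\quad\text{for all }\lambda\in\kk,\label{eq:moduli}\\
(d\arg z_1,d\arg z_2,d\arg z_3)\ \text{ takes values in }\kk
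\quad\text{where }z_1z_2z_3\neq0.\label{eq:arguments}
\end{gather}

Suppose that $C=0$ on an open set, which we may take to be $N\times I$. Then each
cone is part of a plane through the origin, and we may assume that $\Phi_0$ takes
values in $\mathbb R^3$. By \eqref{eq:evolution}, $\nabla A=0$. So at $s=0$ we
have $\xi=A\Phi_0$ for a constant matrix $A$ of trace $1$, which we may take to be
diagonal. Since $B=0$, the induced metric and the vector field $\nabla h$ on
$\Gamma$ are independent of $s$. Hence $\Phi_s=U_s\Phi_0$ with $U_s\in U(3)$, and
\eqref{eq:motion} becomes $\partial_sU_s=iU_sA$. Therefore
\[
\Phi_s=e^{isA}\Phi_0.
\]
On $M=\{\rho=1\}$ we have $\langle A\Phi_0,\Phi_0\rangle=2h=-\kappa^{-1}$. This
proves the claim with $\kk=\mathbb RA$.

Suppose finally that Theorem~\ref{thm:symmetry} applies. In suitable unitary
coordinates the subalgebra is $i\kk$, where $\kk$ is a two-dimensional space of
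real diagonal matrices. For $\lambda\in\kk$ the field $i\lambda x$ is tangent to
$M$ and $\lambda x$ is normal. The transformation $e^{it\lambda}$ adds
$t\tr\lambda$ to the Lagrangian angle, so
\[
\tr\lambda=\langle W,i\lambda x\rangle=-\langle H,\lambda x\rangle
=-\kappa\langle x,\lambda x\rangle.
\]
This is \eqref{eq:moduli}. The field $V$ is the gradient of $|x|^2/2$ on $M$.
It is nonzero near $o$, and $i\kk x$ is its orthogonal complement in $TM$. By
\eqref{eq:orthogonal}, at each point $W=i\lambda x$ for some $\lambda\in\kk$.
Then \eqref{eq:position} gives
\[
V=x+\kappa^{-1}\lambda x,
\]
so $d\arg z_j(V)=0$ for each $j$. Since $TM=\mathbb RV\oplus i\kk x$, we obtain
\eqref{eq:arguments}. The claim is proved.

We now pass from the open set to $M$. A Lagrangian submanifold cannot lie in a
complex hyperplane, so $M^*=\{z_1z_2z_3\neq0\}$ is dense. The forms
$|z_1z_2z_3|^2\,d\arg z_j$ are analytic on $M$. Hence \eqref{eq:moduli} and
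\eqref{eq:arguments} hold on all of $M$. After a diagonal unitary transformation,
some point $o'\in M^*$ is mapped into $\mathbb R^3$. Any point of $M$ can be
joined to $o'$ by a broken geodesic with corners in $M^*$. Along it each $z_j$ is
piecewise analytic with finitely many zeros. So we may write
\[
z_j=y_je^{i\varphi_j}
\]
with $y_j,\varphi_j$ real, continuous and piecewise analytic, and with
$\varphi_j=0$ at $o'$. Then $\varphi\in\kk$ by \eqref{eq:arguments} and
$y\in Q_\kk$ by \eqref{eq:moduli}. Thus $x(M)\subset L_\kk$, which is case (iii).

For the converse, the immersions in (i) and (ii) satisfy \eqref{eq:soliton},
with $W=0$ and $V=0$ respectively. For $L_\kk$ it suffices, by symmetry, to
consider a regular point $y\in Q_\kk$. Since $T_yQ_\kk$ is the orthogonal
complement of $\kk y$ in $\mathbb R^3$, the tangent space
$T_yQ_\kk\oplus i\kk y$ is Lagrangian. The angle at $e^{i\lambda}y$ is
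$\tr\lambda+\mathrm{const}$. Hence $H\in\kk y$, and for all $\lambda\in\kk$
\[
\langle H,\lambda y\rangle=-\tr\lambda=\kappa\langle y,\lambda y\rangle.
\]
This gives $H=\kappa y^\perp$. As $V$ is real and $W$ is imaginary at $y$,
\eqref{eq:orthogonal} holds as well.
\end{proof}

\section{Further consequences}

The results of Section~2 hold in every dimension. When $|H|$ is constant, the
path of cones can be found explicitly.

\begin{proposition}\label{prop:projection}
In the situation of Theorem~\ref{thm:cones}, assume that $|H|$ is constant. Then
$|H|^2=-\kappa k$ for an integer $1\leq k\leq n$, and there is an orthogonal
projection $P$ of $\mathbb C^n$ onto a complex $k$-dimensional subspace such that
\[
\Phi_s=e^{isP/k}\,\Phi_0,\qquad \xi=\frac1kP\Phi_s.
\]
The tangent spaces of the cones are invariant under $P$.
\end{proposition}

\begin{proof}
Put $\lambda=-\kappa/|H|^2$. By \eqref{eq:xi},
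\[
|\xi|^2=2\lambda h.
\]
Taking the gradient gives $A\xi=\lambda\xi$, and hence
$(\nabla_\xi A)\xi=\lambda A\xi-A^2\xi=0$. Differentiating in $s$ instead, and
using \eqref{eq:evolution}, we get $C(\xi,\xi,\xi)=0$. A second derivative in $s$
gives
\[
0=\langle(\nabla_\xi A)\xi,\xi\rangle+4|B\xi|^2=4|B\xi|^2.
\]
So $B\xi=0$, and \eqref{eq:Ds} becomes $D_s\xi=i\lambda\xi$. We can now integrate
\eqref{eq:motion}:
\begin{equation}\label{eq:linear}
\Phi_s=\Phi_0+\lambda^{-1}\zeta\,\xi_0,\qquad \zeta=e^{i\lambda s}-1,
\end{equation}
where $\xi_0$ is the value of $\xi$ at $s=0$.

At a point of the cone $\Phi_0$, identify $\mathbb C^n$ with the complexified
tangent space and set
\[
P=\lambda^{-1}(A+iB).
\]
In an orthonormal tangent frame $P$ is a complex symmetric matrix. We have
$d\xi_0=\lambda P\,d\Phi_0$, and therefore $d\Phi_s=(I+\zeta P)\,d\Phi_0$. The
relation $\Phi_s^*\Omega=e^{is}\Phi_0^*\Omega$ now says that
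\[
\det(I+\zeta P)=(1+\zeta)^{1/\lambda}
\]
on an arc through $\zeta=0$, hence for all small complex $\zeta$. The left side
is a polynomial. Thus $1/\lambda$ is an integer $k$ with $1\leq k\leq n$, and $P$
has the eigenvalues $1$ and $0$ with multiplicities $k$ and $n-k$.

Since $\Phi_s$ is Lagrangian, the matrix
\[
(I+\zeta P)^*(I+\zeta P)=I+2\operatorname{Re}(\zeta P)+|\zeta|^2\bar PP
\]
is real. So $\bar PP=P\bar P$, that is, $P$ is normal. A normal matrix with
eigenvalues $0$ and $1$ is an orthogonal projection. Being both Hermitian and
symmetric, $P$ is real, and so it preserves the tangent space.

It remains to see that $P$ is a constant endomorphism of $\mathbb C^n$.
Differentiating $d\xi_0=\lambda P\,d\Phi_0$ shows that $(D_XP)Y$ is symmetric in
$X$ and $Y$, where
\[
D_XP=\nabla_XP+i[C_X,P].
\]
The form $\langle(\nabla_XP)Y,Z\rangle$ is then totally symmetric. Because
$P^2=P$, it vanishes when two of its arguments lie in the same eigenspace. There
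are at most two eigenspaces, so it is zero. The form
$\langle[C_X,P]Y,Z\rangle$ is symmetric in $X,Y$ and skew in $Y,Z$, so it is zero
too. Thus $P$ is constant. By homogeneity $\xi_0=\lambda P\Phi_0$, and the
proposition follows from \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Let $P$ be given by Proposition~\ref{prop:projection}. At $\rho=1$, equation
\eqref{eq:xi} reads $\xi=x^\perp/k$. Also $TM=TN\oplus\mathbb RJ\xi$, where $TN$
is the orthogonal complement of $\xi$ in the tangent space of the cone. Since
$P\xi=\xi$, we obtain
\[
x^\perp=Px,\qquad P(TM)\subset TM.
\]
By analyticity both relations hold on all of $M$.

The maps $x_1=Px$ and $x_0=(I-P)x$ then have constant ranks $k$ and $n-k$. So
$M$ is locally the product of Lagrangian submanifolds
$M_1\subset\operatorname{im}P$ and $M_0\subset\ker P$. On $M_1$ the position
vector is normal, the mean curvature vector is $\kappa x_1$, and
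$|x_1|^2=|H|^2/\kappa^2=-k/\kappa$. Thus $M_1$ is minimal in the sphere of this
radius. On $M_0$ the position vector is tangent and the mean curvature vanishes,
so $M_0$ is a special Lagrangian cone.

If $M$ is complete, the de Rham theorem splits its universal cover into complete
factors $M_1\times M_0$. The integral curves of the tangent field $x_0$ on $M_0$
have finite length in backward time, so they converge to points where $x_0=0$.
Near such a point $M_0$ is a cone that is smooth at its vertex, hence part of a
plane. By analyticity and completeness $M_0$ is a plane.
\end{proof}

\begin{remark}\label{rem:higher}
The construction in Theorem~\ref{thm:cones} can be reversed. Let $\Phi_s$ be
special Lagrangian cones of angle $s+\mathrm{const}$ that satisfy
\eqref{eq:motion} for a fixed function $h$, homogeneous of degree two. The level
set $\{h=-1/(2\kappa)\}$ then sweeps out a Lagrangian on which
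\[
W=\frac{J\xi}{|\xi|^2},\qquad x^\perp=\frac{2h\,\xi}{|\xi|^2}.
\]
Hence \eqref{eq:soliton} and \eqref{eq:orthogonal} hold. For instance, if
$\Gamma'\subset\mathbb C^{n-1}$ is any special Lagrangian cone and
$(n-1)\lambda_1+\lambda_2=1$, one may take
\[
\Phi_s(y,t)=(e^{i\lambda_1s}y,\,e^{i\lambda_2s}t),\qquad
h=\tfrac12\bigl(\lambda_1|y|^2+\lambda_2t^2\bigr)
\]
on $\Gamma'\times\mathbb R$. For $n=3$ the cone $\Gamma'$ is flat and we recover
toric solutions. For $n\geq4$ it need not be flat, so a classification in those
dimensions would have to include solutions built from arbitrary special
Lagrangian cones.
\end{remark}

\end{document}
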